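\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,graphicx,enumitem,natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mB}{\mathbf{B}}\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}\newcommand{\mE}{\mathbf{E}}\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}\newcommand{\mJ}{\mathbf{J}}\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}\newcommand{\mO}{\mathbf{O}}\newcommand{\mP}{\mathbf{P}}
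\newcommand{\mQ}{\mathbf{Q}}\newcommand{\mR}{\mathbf{R}}\newcommand{\mU}{\mathbf{U}}
\newcommand{\mV}{\mathbf{V}}\newcommand{\mW}{\mathbf{W}}\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\alg}{\texttt{Prox-DMT}}
\DeclareMathOperator{\prox}{\mathbf{prox}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\title{\bf Minimax Optimal Decentralized Non-Convex Stochastic Composite Optimization with One Sample per Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, how many rounds $n$ agents need to find an $\epsilon$-stationary point of a smooth non-convex function plus a non-smooth convex one. A round consists of one stochastic gradient per agent and one exchange between neighbors. For smoothness $L$, initial gap $\Delta$ and variance $\sigma^2$, the worst case over networks with spectral gap at least $\tau^{-2}$, where $\sqrt2\le\tau\le n$, is
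\[
\Theta\left(\frac{L\Delta\sigma^2}{n\epsilon^2}+\frac{L\Delta}{\epsilon}\,\tau\log\Big(e+\frac{\sigma^2}{\tau^2\epsilon}\Big)+\tau\log\Big(e+\frac n\tau\Big)\right).
\]
The upper bound comes from a one-sample proximal method, \alg, and allows arbitrary heterogeneity. The lower bound holds for all randomized algorithms, already on smooth problems. It shows that the classical logarithm-free lower bound cannot be attained in general. The optimal transient time is $\Theta(n\tau^2\log^2(e+n/\tau))$. The best earlier one-sample guarantees were $\cO(n^3\tau^4)$ for composite problems and $\cO(n^{5/3}\tau^2)$ for smooth ones.
\end{abstract}

\section{Introduction}

In decentralized optimization, agents that hold different data train one model by talking only to their neighbors. Together they draw $n$ times as many samples as a single agent, but it takes time to average those samples across the network. This paper measures the cost of that delay.

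The problem is
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}\ \Phi(x):=F(x)+\Psi(x),\qquad F(x):=\frac1n\sum_{i=1}^nF_i(x).
\end{equation}
Agent $i$ sees the $L$-smooth function $F_i(x)=\E[G_i(x,\xi_i)]$ through stochastic gradients. The convex function $\Psi$ is known to everyone. The network has a mixing matrix $\mW$ with spectral gap at least $1-\rho$, and we write
\[
\tau:=(1-\rho)^{-1/2}.
\]

\citet{xiao2023} showed that \eqref{eq:problem} can be solved with linear speedup from one sample per iteration. With one gossip step per iteration, their main theorem bounds the squared stationarity error of \texttt{Prox-DASA-GT} after $K$ iterations by $\cO(1/\sqrt{nK}+n\tau^4/K)$. The first term dominates after a \emph{transient time} of order $n^3\tau^8$. \citet{huang2024normal} reduced this to $n^3\tau^4$. The known lower bound on the error is $\Omega(1/\sqrt{nK}+\tau/K)$ \citep{lu2021,yuan2022}, which corresponds to a transient time of $n\tau^2$. This leaves two questions. Must a one-sample method lose polynomial factors? And can any method attain the lower bound, given that even mini-batch methods for smooth problems miss it by a logarithm?

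The answer to both questions is no. Our \textbf{contributions} are as follows.
\begin{itemize}[leftmargin=1em]
\item We introduce \alg, which uses one sample, one proximal step and one gossip round per iteration. Under the assumptions of \texttt{Prox-DASA-GT}, its error is $\cO(1/\sqrt{nK}+\tau\log(e+n)/K)$ on every network (Theorem~\ref{thm:main}). The logarithm becomes $\log(e+n/\tau)$ if the edge weights are bounded below, or if agents may also average over small clusters. On a ring it is a constant.
\item We prove a lower bound that exceeds those of \citet{lu2021} and \citet{yuan2022} by a factor as large as $\log(e+n/\tau)$. With cluster averaging and a short warm start, \alg\ matches it up to a universal constant, at every noise level and for every number of samples per round (Theorem~\ref{thm:minimax}).
\item We deduce the optimal transient time. We also show that, at a fixed number of samples per round, the optimal sample complexity and the optimal communication complexity cannot in general be achieved together (Corollary~\ref{cor:tradeoff}).
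\end{itemize}
Table~\ref{tab:summary} places these results among earlier ones.

\textbf{Related Works on Decentralized Stochastic Optimization.}
For composite problems, \citet{xin2021} obtain the optimal sample complexity with batches of size $\cO(\epsilon^{-1})$ and a factor $\log n$ in communication. \citet{mancino2022} use variance reduction under mean-squared smoothness, which we do not assume. \texttt{norM-ED} \citep{huang2024normal} has the shortest one-sample transient time that we know of. It also covers weakly convex $\Psi$ and a more general noise model, which we do not treat.

For smooth problems, \texttt{DSMT} \citep{huang2024dsmt} and \texttt{LMT} \citep{huang2025lmt} report transient time $n^{5/3}\tau^2$. \texttt{DeTAG} \citep{lu2021} and \texttt{MG-DSGD} \citep{yuan2022} accumulate gradients and match the classical lower bound up to logarithms. \texttt{Amelie SGD} \citep{tyurin2024} aggregates large batches over a spanning tree, so that each step costs the diameter of the graph.

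\textbf{Related Works on Lower Bounds.}
The closest lower bound is due to \citet{tyurin2024}, who reduce zero-respecting algorithms to a first-passage problem on the graph. For identical $F_i$ their bound loses a factor $\log n$, which is the factor at issue here. Their heterogeneous bound is tight for a larger class, in which only the average $F$ is $L$-smooth. Expanders with subdivided edges were recently used to force a logarithm in deterministic convex problems whose local smoothness constants far exceed the global one. See \citet{yarmoshik2026}, who extend a 2026 note on static networks cited there. We use the same kind of graph, but our logarithm is caused by noise and appears even when all $F_i$ are equal.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\caption{Transient times, in rounds of one sample and one communication, showing the dependence on $n$ and $\tau=(1-\rho)^{-1/2}$. The factor $\kappa\in[1,\tau]$ is defined in Lemma~\ref{lem:mixer}, and $\kappa=1$ is available on every network. The lower bounds are for the worst network with the given $n$ and $\tau$.}
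\label{tab:summary}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Algorithm}&\textbf{Composite?}&\textbf{One sample per update?}&\textbf{Transient Time}&\textbf{Ring}\\\hline
\texttt{Prox-DASA-GT} \citep{xiao2023}&yes&yes&$\cO(n^3\tau^8)$&$\cO(n^{11})$\\\hline
\texttt{norM-ED} \citep{huang2024normal}&yes&yes&$\cO(n^3\tau^4)$&$\cO(n^7)$\\\hline
\texttt{DSMT} \citep{huang2024dsmt}&no&yes&$\cO(n^{5/3}\tau^2)$&$\cO(n^{11/3})$\\\hline
\texttt{DeTAG}, \texttt{MG-DSGD}&no&no&$\tilde\cO(n\tau^2)$&$\tilde\cO(n^3)$\\\hline
\texttt{Amelie SGD} \citep{tyurin2024}&no&no&$\cO(n\diam^2)$&$\cO(n^3)$\\\hline
\alg\ (Theorem~\ref{thm:main})&yes&yes&$\cO(n\tau^2\log^2(e+\kappa n/\tau))$&$\cO(n^3)$\\\hline\hline
Lower bound \citep{yuan2022}&&&$\Omega(n\tau^2)$&\\\hline
Lower bound (Corollary~\ref{cor:tradeoff})&&&$\Omega(n\tau^2\log^2(e+n/\tau))$&\\\hline
\end{tabular}}
\end{table}

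\section{Preliminaries}

\textbf{Notations.} We keep the conventions of \citet{xiao2023}. Local vectors are the columns of a matrix, as in $\mX_k=[x_1^k,\dots,x_n^k]$, and $\bar x^k$ is their mean. With $\mJ=\frac1n\mathbf 1\mathbf 1^\top$ we put $\bar\mX_k=\mX_k\mJ$. The norm $\|\cdot\|$ is Euclidean or Frobenius, and $\|\cdot\|_2$ is spectral. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants only. For $\gamma>0$,
\[
\prox_\Psi^\gamma(x)=\argmin_y\Big\{\Psi(y)+\tfrac1{2\gamma}\|y-x\|^2\Big\},\qquad
\cG(x,z,\gamma)=\tfrac1\gamma\big(x-\prox_\Psi^\gamma(x-\gamma z)\big).
\]

\textbf{Assumptions.} Let $\mathscr F_k$ be generated by all samples drawn before iteration $k$.

\begin{assumption}\label{as:W}
$\mW$ is symmetric, nonnegative and stochastic. Distinct agents $i,j$ are neighbors exactly when $w_{ij}>0$. Moreover, $\|\mW-\mJ\|_2\le\rho$ for a known $\rho\in[\frac12,1)$.
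\end{assumption}

\begin{assumption}\label{as:F}
Every $\nabla F_i$ is $L$-Lipschitz on $\R^d$.
\end{assumption}

\begin{assumption}\label{as:Psi}
$\Psi$ is proper, closed and convex, and the common starting point satisfies $\Phi(x^0)-\inf\Phi\le\Delta<\infty$.
\end{assumption}

\begin{assumption}\label{as:noise}
Given $\mathscr F_k$, the samples $\xi_1^{k+1},\dots,\xi_n^{k+1}$ are independent. For $\mathscr F_k$-measurable $x$, the error $\nabla G_i(x,\xi_i^{k+1})-\nabla F_i(x)$ has conditional mean zero and conditional second moment at most $\sigma_i^2$, where $\frac1n\sum_i\sigma_i^2\le\sigma^2$.
\end{assumption}

\begin{remark}[Generality]
These are the hypotheses under which \texttt{Prox-DASA-GT} is analyzed. Since $\rho$ is only an upper bound, requiring $\rho\ge\frac12$ excludes no network. Nothing is assumed about $\nabla F_i-\nabla F$.
\end{remark}

\section{Algorithm}

In \texttt{Prox-DASA-GT}, a new sample starts to move the local iterate after a single mixing step, when its noise has hardly been averaged. Our method withholds each sample from the iterates until it has been mixed well. Sampling and updating continue in the meantime.

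\subsection{Proximal Delayed Momentum Tracking}

The method uses the network only through the following object.

\begin{definition}\label{def:mixer}
A matrix $\mP\in\R^{n\times n}$ is an \emph{$(m,\omega)$-mixer} if
\begin{enumerate}[label=(\roman*),nosep]
\item $\mP\mJ=\mJ\mP=\mJ$ and $\|\mP-\mJ\|_2\le\frac12$;
\item every row of $\mP$ has squared norm at most $\omega$;
\item the agents can compute $\mA\mP$ from $\mA\in\R^{d\times n}$ in $m$ rounds, sending at most one vector to each neighbor per round.
\end{enumerate}
\end{definition}

Condition (i) implies $\|\mP\|_2=1$. The number $1/\omega$ measures how many agents are effectively averaged, in the spirit of \citet{vogels2022}.

We split time into windows $I_t=\{tm,\dots,(t+1)m-1\}$. Each agent keeps a moving average $u_i^k$ of its own stochastic gradients. During a window, the network mixes a copy of the iterates and the increment of $\mU$ over the previous window. The results are used when the window ends. In particular,
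\begin{equation}\label{eq:Z}
\mZ_k=\mZ_{tm}\quad(k\in I_t),\qquad
\mZ_{(t+1)m}=\big(\mZ_{tm}+\mU_{tm}-\mU_{(t-1)m}\big)\mP,
\end{equation}
with $\mU_{-m}:=\mU_0$. Algorithm~\ref{alg:main} gives the details of this \textbf{Prox}imal \textbf{D}elayed \textbf{M}omentum \textbf{T}racking method.

Its ingredients have precedents. The averaged proximal step is that of \citet{ghadimi2020} and \citet{xiao2023}. Tracking a momentum variable follows \citet{huang2024dsmt}. Mixing stale copies in the background appears in \citet{wang2020}, and delayed gossip is used for convex problems by \citet{kluger2026}.

\begin{algorithm}[t]
\caption{\alg}\label{alg:main}
\KwIn{$x_i^0=x^0$, $\mU_0$, $\mZ_0=\mU_0\mJ$, $\gamma$, $\alpha$, an $(m,\omega)$-mixer $\mP$}
\For{$k=0,1,\dots,K-1$}{
\If{$m$ divides $k$}{$\mA=\mX_k$ and $\mB=\mZ_k+\mU_k-\mU_{k-m}$\;}
\For{each agent $i$ in parallel}{
$y_i^k=\prox_\Psi^\gamma(x_i^k-\gamma z_i^k)$ and $x_i^{k+1}=(1-\alpha)x_i^k+\alpha y_i^k$\;
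$v_i^{k+1}=\nabla G_i(x_i^k,\xi_i^{k+1})$ and $u_i^{k+1}=(1-\alpha)u_i^k+\alpha v_i^{k+1}$\;
$z_i^{k+1}=z_i^k$\;
}
Perform the next one of the $m$ rounds that compute $\mA\mP$ and $\mB\mP$\;
\If{$m$ divides $k+1$}{$\mX_{k+1}\leftarrow\mX_{k+1}+\mA\mP-\mA$ and $\mZ_{k+1}\leftarrow\mB\mP$\;}
}
\end{algorithm}

\subsection{Initialization}

A \emph{cold start} sets $\mU_0=\mZ_0=\mathbf 0$ and costs nothing. A \emph{warm start} lets $u_i^0$ be the mean of $b_0=1+\lfloor\omega\sigma^2/(L\Delta)\rfloor$ stochastic gradients at $x^0$, drawn one per round. It then computes $\bar u^0$ exactly, once, along a breadth-first tree. This takes at most $b_0+2\diam$ rounds in all, where $\diam$ is the diameter of the network. Its only purpose is to remove the initial gradients from the bounds.

\subsection{Consensus Algorithm}

Let $\mathsf T_j$ be the Chebyshev polynomials. For $\theta\in(0,\frac12]$, put $h=\lceil\tau\rceil$, $\ell=\lceil\tau\log(2/\theta)\rceil$ and
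\[
\mP=\mQ\mC,\qquad \mC=\mathsf T_\ell(\mW/\rho)/\mathsf T_\ell(1/\rho).
\]
The factor $\mC$ is ordinary Chebyshev mixing \citep{scaman2017}. The factor $\mQ$ first spreads each agent's noise over nearby agents. We give two choices.
\begin{itemize}[leftmargin=1em]
\item \emph{Gossip mixer:} $\mQ=\frac1{2h+1}\big(\mI+2\sum_{j=1}^h\mathsf T_j(\mW)\big)$. Then $\mP$ is a polynomial in $\mW$, evaluated by three-term recurrences with one gossip step per round.
\item \emph{Cluster mixer:} fix a maximal set of centers at pairwise distances greater than $2h$. Assign each agent to its nearest center, breaking ties by the smallest index. Let $\mQ$ average within each cluster.
\end{itemize}
Let $w$ be the largest number such that the edges with $w_{ij}\ge w$ connect the network.

\begin{lemma}\label{lem:mixer}
Under Assumption~\ref{as:W}, $\mP$ is an $(m,\omega)$-mixer with
\[
m=4h+\ell\lesssim\tau\log(1/\theta),\qquad\omega=\frac1n+\frac{\kappa\theta^2}{\tau}.
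\]
Here $\kappa=\min\{\tau,\sqrt{2/w}\}$ for the gossip mixer and $\kappa=1$ for the cluster mixer. Also, $\diam\lesssim\tau\log(e+n/\tau)$.
\end{lemma}

The proof is in Appendix~\ref{app:mixer}. On graphs of bounded degree with Metropolis weights, $w$ is bounded below, so gossip alone gives $\kappa=\cO(1)$.

\section{Convergence Analysis}

\subsection{Notion of Stationarity}

\begin{definition}[\citealp{xiao2023}]\label{def:stat}
A random $\mX=[x_1,\dots,x_n]$ is \emph{$\epsilon$-stationary} if both $\E\|\cG(\bar x,\nabla F(\bar x),\gamma)\|^2$ and $\frac{L^2}n\E\|\mX-\bar\mX\|^2$ are at most $\epsilon$.
\end{definition}

We fix $\gamma=1/(8L)$ throughout. For an independent index $R$, uniform on $\{0,\dots,K-1\}$, we bound
\[
\mathcal E_K:=\E\Big[\|\cG(\bar x^R,\nabla F(\bar x^R),\gamma)\|^2+\frac{L^2}n\|\mX_R-\bar\mX_R\|^2+\frac1n\sum_{i=1}^n\|z_i^R-\nabla F(\bar x^R)\|^2\Big].
\]
The last term equals $\|\bar z^R-\nabla F(\bar x^R)\|^2+\frac1n\|\mZ_R-\bar\mZ_R\|^2$. Thus $\mathcal E_K$ is the sum of all the quantities bounded in the main theorem of \citet{xiao2023}.

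Optimality is measured against the following class. In a \emph{$K$-round algorithm with $b$ samples per round}, the agents know the network, $\Psi$, $x^0$ and all parameters, and they share a random seed. In each round, agent $i$ makes $b$ adaptive queries. A query $x$ returns $G_i(x,\xi)$ and $\nabla G_i(x,\xi)$ for a fresh $\xi$. The agent then sends arbitrary messages to its neighbors. After round $K$ it outputs a point $x_i$. Queries, messages and outputs may be any measurable functions of what the agent has seen.

Let $K_\star$ be the least $K$ with the following property: for every $n$-agent network satisfying Assumption~\ref{as:W} and every dimension $d$, some such algorithm returns an $\epsilon$-stationary point on all problems satisfying Assumptions~\ref{as:F}--\ref{as:noise}.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:W}--\ref{as:noise} hold. Run Algorithm~\ref{alg:main} with an $(m,\omega)$-mixer and $0<\alpha\le1/(20m)$. Put $\mH_0=[\nabla F_1(x^0),\dots,\nabla F_n(x^0)]$, and let $C_0\ge L\Delta+\frac1n\E\|(\mU_0-\mH_0)\mP\|^2$. Then, for every $K\ge1$,
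\begin{equation}\label{eq:main}
\mathcal E_K\le400\Big(\frac{C_0}{\alpha K}+\alpha\omega\sigma^2\Big).
\end{equation}
In particular, either mixer of Lemma~\ref{lem:mixer} with $\theta^{-2}=4+\kappa n/\tau$, together with $\alpha=\min\{\frac1{20m},\sqrt{nC_0/(\sigma^2K)}\}$, gives
\begin{equation}\label{eq:rate}
\mathcal E_K\lesssim\sigma\sqrt{\frac{C_0}{nK}}+\frac{C_0\,\tau\log(e+\kappa n/\tau)}{K}.
\end{equation}
One may take $C_0=L\Delta+\frac1n\|\mH_0\|^2$ for a cold start and $C_0=2L\Delta$ for a warm start.
\end{theorem}

When the noise is moderate, less mixing is needed.

\begin{corollary}\label{cor:complexity}
Let $\epsilon\le L\Delta$. With either mixer and suitable $\theta$ and $\alpha$, Algorithm~\ref{alg:main} reaches $\mathcal E_K\le\epsilon$ with
\[
K\lesssim\frac{C_0}{\epsilon}\Big[\frac{\sigma^2}{n\epsilon}+\tau\log\Big(e+\frac{\kappa\sigma^2}{\tau^2\epsilon}\Big)\Big].
\]
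With a warm start, the total number of rounds obeys this bound with $C_0=2L\Delta$ and an additional term $\tau\log(e+n/\tau)$.
\end{corollary}

With $\kappa=1$, no term of this bound can be improved.

\begin{theorem}\label{thm:minimax}
There is a universal $c_0>0$ such that, for all integers $n\ge6$ and $b\ge1$ and all $\sqrt2\le\tau\le n$, $\sigma\ge0$ and $0<\epsilon\le c_0L\Delta$,
\[
K_\star\asymp\frac{L\Delta\sigma^2}{nb\,\epsilon^2}+\frac{L\Delta}{\epsilon}\,\tau\log\Big(e+\frac{\sigma^2}{b\,\tau^2\epsilon}\Big)+\tau\log\Big(e+\frac n\tau\Big).
\]
The upper bound is attained by \alg\ with the cluster mixer and a warm start. The lower bound holds already for $\Psi\equiv0$.
\end{theorem}

\begin{corollary}\label{cor:tradeoff}
In the setting of Theorem~\ref{thm:minimax}, suppose that $K\ge K_\star$ and that $bK\le A\,L\Delta\sigma^2/(n\epsilon^2)$ for some $A\ge1$. Then, with $c_A>0$ depending only on $A$,
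\[
K\ge c_A\frac{L\Delta}{\epsilon}\,\tau\log\Big(e+\frac n\tau\Big)
\qquad\text{and}\qquad
K\ge c_A\frac{bL\Delta}{\sigma^2}\,n\tau^2\log^2\Big(e+\frac n\tau\Big).
\]
\end{corollary}

\begin{remark}[Transient time]
The first term of \eqref{eq:rate} dominates once $K\gtrsim(C_0/\sigma^2)\,n\tau^2\log^2(e+\kappa n/\tau)$. Conversely, for $b=1$ the sample condition in Corollary~\ref{cor:tradeoff} reads $\epsilon\le\sigma\sqrt{AL\Delta/(nK)}$, which is the linear-speedup rate. So, at accuracies $\epsilon\le c_0L\Delta$, no algorithm guarantees that rate on all networks before order $(L\Delta/\sigma^2)\,n\tau^2\log^2(e+n/\tau)$ rounds.
\end{remark}

\begin{remark}[Sample and communication complexity]
The first inequality in Corollary~\ref{cor:tradeoff} says that a sample-optimal method pays a factor $\log(e+n/\tau)$ in communication. This covers methods that alternate batches of size $B\ge m$ with $m$ gossip rounds, since they fit our model with $b=\lceil B/m\rceil$ and twice the rounds. The factor $\log n$ of \citet{xin2021} is therefore necessary when, say, $\tau\le n^{0.99}$. In the other direction, $b=\lceil\sigma^2/(\tau^2\epsilon)\rceil$ gives $\cO(\tau L\Delta/\epsilon)$ rounds, apart from the additive start-up term. \citet{huang2025lmt} obtain this number of rounds for smooth problems with $b=\lceil\sigma^2/(\tau\epsilon)\rceil$, which is up to $\tau$ times larger.
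\end{remark}

\subsection{Proof Sketch}

Complete proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}.

\textbf{Step 1:} A descent inequality for $\Phi(\bar x^k)$ bounds the proximal displacements $y_i^k-\bar x^k$ by the consensus error and the error of the $z_i^k$. We measure all these sequences in mean square over time, agents and randomness.

\textbf{Step 2:} Both errors are outputs of linear recursions. When $\alpha m\le1/20$, they return at most a fifth of the displacement, so the inequalities close. Noise enters only after multiplication by $\mP$. Its entire contribution is therefore $\cO(\alpha\omega\sigma^2)$, with no separate consensus term.

\textbf{Step 3:} For the lower bound, the agents must discover $T\asymp L\Delta/\epsilon$ directions in order, and a sample reveals the next one with probability $p\asymp\min\{1,\epsilon/\sigma^2\}$. We build a network in which a ball of radius $t$ has at most about $\tau2^{\cO(t/\tau)}$ agents. A union bound over sequences of successful samples then shows that each discovery costs order $\tau\log(1/(bp\tau^2))$ rounds on average. A separate bound on the time needed to reach half of the network absorbs the factor $n$ in this union bound.

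\section{Conclusion}

We have found the worst-case round complexity of \eqref{eq:problem} in terms of the network size and spectral gap, including its logarithmic factors. One sample per update suffices to attain it, and the non-smooth term does not change its order. The results are theoretical, and we have not tested the method numerically. A characterization that is tight for each individual graph, and one under mean-squared smoothness, are not addressed here.

\appendix

\section{Accelerated Consensus}\label{app:mixer}

That polynomial gossip reduces variance before it has mixed globally is a theme of \citet{berthier2020}. We need a version that holds on every graph.

\begin{proof}[Proof of Lemma~\ref{lem:mixer}]
We have $\cosh(1/\tau)\le e^{1/(2\tau^2)}\le(1-\tau^{-2})^{-1}=1/\rho$. Hence $\mathsf T_\ell(1/\rho)\ge\cosh(\ell/\tau)\ge1/\theta$, and $\|\mC-\mJ\|_2\le\theta$. Both choices of $\mQ$ are symmetric, fix $\mathbf 1$ and have spectral norm one. Write $\mathbf e_i$ for the standard basis vectors. We claim that
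\begin{equation}\label{eq:Qrow}
\|\mathbf e_i^\top(\mQ-\mJ)\|^2\le\kappa/\tau\qquad\text{for all }i.
\end{equation}

\emph{Cluster mixer.} Each cluster contains the ball of radius $h$ about its center, so it has at least $\min\{h+1,n\}$ agents. For a cluster of size $s$, the left side of \eqref{eq:Qrow} is $1/s-1/n\le1/\tau$. By maximality, every agent is within distance $2h$ of its center. By the tie-breaking rule, a shortest path to that center stays in the cluster. Summing up a breadth-first tree of the cluster and broadcasting back therefore applies $\mQ$ in $4h$ rounds.

\emph{Gossip mixer.} Here $\mQ=q(\mW)$, where $q$ has degree $h$ and
\[
q(\cos t)=\frac{\sin((h+\frac12)t)}{(2h+1)\sin(t/2)}.
\]
Thus $|q|\le1$ and $(1-\lambda)q(\lambda)^2\le1/(2\tau^2)$ on $[-1,1]$. For a unit vector $v$, the vector $\phi=(\mQ-\mJ)v$ has mean zero, $\|\phi\|\le1$, and
\[
\sum_{i<j}w_{ij}(\phi_i-\phi_j)^2=\phi^\top(\mI-\mW)\phi\le\frac1{2\tau^2}.
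\]
Fix $i$ with $\phi_i\neq0$, and assume $\phi_i>0$ by symmetry. Take a simple path with weights at least $w$ from $i$ to a vertex where $\phi\le0$. Let $a_0,a_1,\dots$ be the positive parts of $\phi$ along the path. Then
\[
\phi_i^2=\sum_s(a_s-a_{s+1})(a_s+a_{s+1})\le\Big(\frac1{2w\tau^2}\Big)^{1/2}\cdot2\|\phi\|\le\frac{\sqrt{2/w}}{\tau}.
\]
Also $\phi_i^2\le1$. Maximizing over $v$ proves \eqref{eq:Qrow}.

In both cases $\mP-\mJ=(\mQ-\mJ)(\mC-\mJ)$. This matrix has spectral norm at most $\theta$. Its rows are orthogonal to $\mathbf 1$ and have squared norm at most $\kappa\theta^2/\tau$. So $\mP$ is a mixer with the stated parameters.

For the diameter, take the cluster $\mQ$ and $\theta=\min\{\frac12,\frac\tau{2n}\}$. By \eqref{eq:Qrow}, the entries of $\mQ\mC\mQ-\mJ=(\mQ-\mJ)(\mC-\mJ)(\mQ-\mJ)$ are at most $\theta/\tau<1/n$ in absolute value. Hence every entry of $\mQ\mC\mQ$ is positive. Its $(i,j)$ entry vanishes when $\dist(i,j)>8h+\ell$, so $\diam\le8h+\ell\lesssim\tau\log(e+n/\tau)$.
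\end{proof}

\section{Convergence Analysis}\label{app:upper}

Let $\mH_k$ have columns $\nabla F_i(\bar x^k)$, and let $\mE_k$ have columns $\nabla F_i(x_i^k)-\nabla F_i(\bar x^k)$. Define the noise $\mN_{k+1}$ and the mixed momentum error $\mR_k$ by
\[
\mV_{k+1}=\mH_k+\mE_k+\mN_{k+1},\qquad\mR_k=(\mU_k-\mH_k)\mP.
\]
For a sequence of random matrices, define the norm
\[
\|\mA\|_K=\Big(\frac1{nK}\sum_{k=0}^{K-1}\E\|\mA_k\|^2\Big)^{1/2}.
\]
The proof relates four numbers:
\[
S_y=\gamma^{-1}\|\mY-\bar\mX\|_K,\quad S_x=\gamma^{-1}\|\mX-\bar\mX\|_K,\quad S_u=\|\mR\|_K,\quad S_z=\|\mZ-\mH\mJ\|_K.
\]
We take $\mU_0$ to be $\mathscr F_0$-measurable and square integrable, as it is for both starts. The four numbers are then finite, because the proximal map and the gradients are Lipschitz. The hypotheses of Theorem~\ref{thm:main} are in force throughout. Since $(\mA\mP-\mA)\mJ=\mathbf 0$, every iteration satisfies
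\begin{equation}\label{eq:mean}
\bar x^{k+1}=(1-\alpha)\bar x^k+\alpha\bar y^k.
\end{equation}
In particular, $\bar x^k\in\dom\Psi$ for all $k$.

\subsection{Technical Lemmas}

\begin{lemma}[Schur test]\label{lem:schur}
Let $(c_{kj})_{0\le k,j<K}$ be nonnegative constants whose row and column sums are at most $c$. If $\|\mA_k\|\le\sum_jc_{kj}\|\mB_j\|$ for all $k<K$, then $\|\mA\|_K\le c\|\mB\|_K$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $\|\mA_k\|^2\le c\sum_jc_{kj}\|\mB_j\|^2$. Sum over $k$ and take expectations.
\end{proof}

\begin{lemma}\label{lem:noise}
For deterministic matrices $\mM_j$, we have $\frac1n\E\|\sum_{j<k}\mN_{j+1}\mP\mM_j\|^2\le\omega\sigma^2\sum_{j<k}\|\mM_j\|_2^2$.
\end{lemma}
\begin{proof}
The summands are martingale differences, so their second moments add. The columns of $\mN_{j+1}$ are conditionally independent and centered. Hence $\E\|\mN_{j+1}\mP\|^2\le\sum_i\sigma_i^2\|\mathbf e_i^\top\mP\|^2\le n\omega\sigma^2$.
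\end{proof}

\subsection{Building Blocks of Main Proof}

\begin{lemma}[Descent]\label{lem:descent}
$S_y^2\le\dfrac{32L\Delta}{\alpha K}+4S_z^2+4S_x^2$.
\end{lemma}
\begin{proof}
Drop the index $k$ and put $d_i=y_i-\bar x$. The vector $-z_i-(y_i-x_i)/\gamma$ is a subgradient of $\Psi$ at $y_i$. Therefore
\begin{align*}
\ip{\nabla F(\bar x)}{d_i}+\Psi(y_i)-\Psi(\bar x)
&\le\ip{\nabla F(\bar x)-z_i+\frac{x_i-\bar x}\gamma}{d_i}-\frac{\|d_i\|^2}\gamma\\
&\le-\frac{\|d_i\|^2}{2\gamma}+\gamma\|z_i-\nabla F(\bar x)\|^2+\frac{\|x_i-\bar x\|^2}\gamma.
\end{align*}
By \eqref{eq:mean}, smoothness of $F$ and convexity of $\Psi$,
\[
\Phi(\bar x^{k+1})-\Phi(\bar x^k)\le\frac\alpha n\sum_i\Big[\ip{\nabla F(\bar x)}{d_i}+\Psi(y_i)-\Psi(\bar x)+\frac{L\alpha}2\|d_i\|^2\Big].
\]
Use $L\alpha/2\le1/(4\gamma)$ and sum over $k<K$. This gives $-\Delta\le\alpha\gamma K(-S_y^2/4+S_z^2+S_x^2)$, which is the claim.
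\end{proof}

\begin{lemma}[Consensus error]\label{lem:cons}
$S_x\le S_y/5$.
\end{lemma}
\begin{proof}
Let $\mD_j=(\mY_j-\mX_j)(\mI-\mJ)$, so that $\|\mD\|_K\le\gamma(S_y+S_x)$. Over one window,
\[
\mX_{(t+1)m}=\mX_{tm}\mP+\alpha\sum_{j\in I_t}(\mY_j-\mX_j).
\]
Since $\mX_0=\bar\mX_0$, it follows that, for $k\in I_t$,
\[
\mX_k-\bar\mX_k=\alpha\sum_{j=tm}^{k-1}\mD_j+\alpha\sum_{r=0}^{t-1}\sum_{j\in I_r}\mD_j(\mP-\mJ)^{t-1-r}.
\]
The spectral norms of the coefficients have row and column sums at most $\alpha m(1+\sum_{s\ge0}2^{-s})\le3/20$. Lemma~\ref{lem:schur} gives $S_x\le\frac3{20}(S_y+S_x)$, so $S_x\le\frac3{17}S_y$.
\end{proof}

Put $\delta^2=\frac1n\E\|\mR_0\|^2$ and $\nu=\delta/\sqrt{\alpha K}+\sigma\sqrt{\alpha\omega}$.

\begin{lemma}[Momentum error]\label{lem:mom}
$S_u\le\nu+(S_x+S_y)/8$.
\end{lemma}
\begin{proof}
Unrolling the update of $\mU$ gives
\[
\mR_k=(1-\alpha)^k\mR_0+\sum_{j<k}(1-\alpha)^{k-1-j}\big[\alpha\mN_{j+1}+\alpha\mE_j-(\mH_{j+1}-\mH_j)\big]\mP.
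\]
We have $\sum_s(1-\alpha)^{2s}\le\sum_s(1-\alpha)^s=1/\alpha$. So the first term has $\|\cdot\|_K$-norm at most $\delta/\sqrt{\alpha K}$. By Lemma~\ref{lem:noise}, the noise part has norm at most $\sigma\sqrt{\alpha\omega}$. By Assumption~\ref{as:F} and \eqref{eq:mean},
\[
\|\mE_j\|\le L\|\mX_j-\bar\mX_j\|,\qquad\|\mH_{j+1}-\mH_j\|\le\alpha L\|\mY_j-\bar\mX_j\|.
\]
Lemma~\ref{lem:schur} bounds the norm of the remaining part by $L\gamma(S_x+S_y)$, and $L\gamma=1/8$.
\end{proof}

\begin{lemma}[Dual error]\label{lem:dual}
$S_z\le\frac65S_u+\frac1{40}S_x+\frac12\nu$.
\end{lemma}
\begin{proof}
By \eqref{eq:Z} and induction on $t$, for $k\in I_t$,
\[
\mZ_k=\mU_0\mJ+\sum_{r=0}^{t-2}\sum_{j\in I_r}(\mU_{j+1}-\mU_j)\mP^{t-1-r}.
\]
For $j\in I_r$ with $j<k$, set $\mM_{kj}=\mP^{t-2-r}-\mJ$ if $r\le t-2$, and $\mM_{kj}=-\mJ$ otherwise. Subtracting $\mU_k\mJ$ and using $\mP\mJ=\mJ$, we obtain
\[
\mZ_k-\mU_k\mJ=\sum_{j<k}(\mU_{j+1}-\mU_j)\mP\mM_{kj}
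=\alpha\sum_{j<k}\big(\mN_{j+1}\mP+\mE_j\mP-\mR_j\big)\mM_{kj}.
\]
In the first case $\|\mM_{kj}\|_2\le2^{-(t-2-r)}$, and in the second $\|\mM_{kj}\|_2=1$. These numbers are at most one, and their row and column sums are at most $4m$. Lemmas~\ref{lem:schur} and~\ref{lem:noise} give
\[
\|\mZ-\mU\mJ\|_K\le2\alpha\sigma\sqrt{m\omega}+4\alpha m\,(S_x/8+S_u)\le\tfrac12\nu+\tfrac1{40}S_x+\tfrac15S_u.
\]
Finally, $\mZ_k-\mH_k\mJ=(\mZ_k-\mU_k\mJ)+\mR_k\mJ$, and $\|\mR\mJ\|_K\le S_u$.
\end{proof}

\subsection{Proofs of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:cons}--\ref{lem:dual} give $S_u\le\nu+\frac3{20}S_y$, and then $S_z\le2\nu+S_y/5$. Inserting this in Lemma~\ref{lem:descent},
\[
S_y^2\le\frac{32L\Delta}{\alpha K}+32\nu^2+\frac{12}{25}S_y^2.
\]
Let $M^2=C_0/(\alpha K)+\alpha\omega\sigma^2$. Since $\nu^2\le2\delta^2/(\alpha K)+2\alpha\omega\sigma^2\le2M^2$ and $L\Delta+\delta^2\le C_0$, we get $S_y^2\le128M^2$. Hence $S_y\le11.4M$, $S_x\le2.3M$ and $S_z\le5.2M$. The proximal map is non-expansive, so for every $i$,
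\[
\gamma\|\cG(\bar x^k,\nabla F(\bar x^k),\gamma)\|\le\|y_i^k-\bar x^k\|+\|x_i^k-\bar x^k\|+\gamma\|z_i^k-\nabla F(\bar x^k)\|.
\]
Therefore $\mathcal E_K\le(S_y+S_x+S_z)^2+S_x^2/64+S_z^2\le400M^2$, which is \eqref{eq:main}.

For $\theta^{-2}=4+\kappa n/\tau$, Lemma~\ref{lem:mixer} gives $\omega\le2/n$ and $m\lesssim\tau\log(e+\kappa n/\tau)$, and \eqref{eq:rate} follows. A cold start has $\delta^2\le\frac1n\|\mH_0\|^2$. For a warm start, the computation in Lemma~\ref{lem:noise} gives $\delta^2\le\omega\sigma^2/b_0\le L\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
Take
\[
\theta^{-2}=4+\kappa\min\Big\{\frac n\tau,\frac{\sigma^2}{\tau^2\epsilon}\Big\},\qquad
\frac1\alpha=\max\Big\{20m,\frac{800\,\omega\sigma^2}\epsilon\Big\},\qquad
K=\Big\lceil\frac{800\,C_0}{\alpha\epsilon}\Big\rceil.
\]
Then $\mathcal E_K\le\epsilon$ by \eqref{eq:main}. Lemma~\ref{lem:mixer} gives $\omega\sigma^2/\epsilon\le2\sigma^2/(n\epsilon)+\tau$ and $m\lesssim\tau\log(e+\kappa\sigma^2/(\tau^2\epsilon))$, which bounds $K$. For a warm start, $b_0\le1+\omega\sigma^2/\epsilon\lesssim K$, and Lemma~\ref{lem:mixer} bounds the diameter.
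\end{proof}

The upper bound in Theorem~\ref{thm:minimax} follows. Use the cluster mixer and replace each sample by the mean of $b$ samples, which replaces $\sigma^2$ by $\sigma^2/b$.

\section{Lower Bound}\label{app:lower}

In this appendix $\Psi\equiv0$ and $x^0=0$. By Definition~\ref{def:stat} and smoothness, an $\epsilon$-stationary output satisfies
\begin{equation}\label{eq:success}
\frac1n\sum_{i=1}^n\E\|\nabla F(x_i)\|^2\le4\epsilon.
\end{equation}

\subsection{The Network}

We use one external fact about graphs. There is $c_*>0$ such that, for every even $N\ge4$, some $3$-regular graph on $N$ vertices has second smallest Laplacian eigenvalue at least $c_*$. For large $N$ this follows from \citet{bollobas1988} and Cheeger's inequality. For the remaining $N$, any connected $3$-regular graph will do.

From now on $h=\max\{1,\lfloor\tau/6\rfloor\}$. Then $\tau/12\le h\le\tau$ and $6h\le n$.

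\begin{lemma}\label{lem:graph}
There is a graph $\mathbb H$ on $n$ vertices, of maximum degree three, with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Its Laplacian $\mathcal L$ has second smallest eigenvalue at least $c_1/h^2$, for a universal $c_1>0$.
\item Every ball of radius $t\ge0$ has at most $12h\,2^{t/h}$ vertices.
\item There are disjoint vertex sets $V_0,V_1$, each of size at least $n/16$, with $\dist(V_0,V_1)\ge h/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from the expander on $N=2\lfloor n/(3h)\rfloor\ge4$ vertices, which we call branch vertices. Replace each of its $E=3N/2$ edges by a path, so that the lengths of the paths sum to $n+N/2$. The new graph has $n$ vertices. The mean length is $\frac{2n}{3N}+\frac13\in[h,2h]$, so we may choose all lengths in $[h,2h]$. Note that $E\ge n/(2h)$.

(a) Take $\phi\in\R^n$, and let $\mu$ be its mean over the branch vertices. For each path $P$, let $D_P$ be the sum of squared increments of $\phi$ along $P$. Then $D:=\sum_PD_P=\phi^\top\mathcal L\phi$. Any two vertices $u,v$ of $P$ satisfy $(\phi_u-\phi_v)^2\le2hD_P$. Expansion therefore gives $\sum_{u\text{ branch}}(\phi_u-\mu)^2\le2hD/c_*$. Choose an endpoint $u_P$ of each path. A path has at most $3h$ vertices, and each branch vertex is chosen at most three times. Thus
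\[
\sum_v(\phi_v-\mu)^2\le\sum_P3h\big[2(\phi_{u_P}-\mu)^2+4hD_P\big]\le(36/c_*+12)h^2D.
\]
The left side only decreases if $\mu$ is replaced by the mean of $\phi$.

(b) Consider shortest paths of length $s$ from a fixed vertex. There are at most three choices for the first step, two at each later branch vertex, and one elsewhere. Branch vertices are at least $h$ apart, so such a path meets at most $1+s/h$ of them. Hence at most $6\cdot2^{s/h}$ vertices lie at distance $s$. Sum over $s\le t$ and use
\begin{equation}\label{eq:geom}
\sum_{s\ge0}2^{-s/h}\le2h.
\end{equation}

(c) If $h<8$, split the vertices into two nearly equal halves. Otherwise, let $V_0$ consist of the vertices within distance $h/8$ of a branch vertex. Let $V_1$ consist of those at distance at least $h/4$ from all branch vertices. The interior of each path has at least $2\lfloor h/8\rfloor\ge h/8$ vertices in $V_0$ and at least $\lfloor h/2\rfloor\ge h/8$ in $V_1$. Finally, $Eh/8\ge n/16$.
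\end{proof}

Put $q=\lceil12/c_1\rceil$ and $\mW=(\mI-\mathcal L/6)^q$. This matrix is symmetric, nonnegative and stochastic. Since $0\preceq\mathcal L\preceq6\mI$ and $\tau^2\ge2$,
\[
\|\mW-\mJ\|_2\le e^{-2/h^2}\le e^{-2/\tau^2}\le1-\tau^{-2}=\rho.
\]
So $\mW$ satisfies Assumption~\ref{as:W}. By forwarding messages, one round on its network can be simulated by $q$ rounds on $\mathbb H$, and $q$ is a universal constant. It therefore suffices to bound the number of rounds on $\mathbb H$.

\emph{For the rest of the proof of Theorem~\ref{thm:minimax}, fix $K$ such that, in every dimension, some $K$-round algorithm on $\mathbb H$ achieves \eqref{eq:success} on all admissible problems.}

\subsection{The Hard Functions}

We use the chain function of \citet{carmon2020}. Let $\psi(t)=\exp(1-(2t-1)^{-2})$ for $t>\frac12$ and $\psi(t)=0$ otherwise. Let $\varphi(t)=\sqrt e\int_{-\infty}^te^{-s^2/2}\,ds$. For $y\in\R^T$, with $y_0:=1$, define
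\[
f_j(y)=\psi(-y_{j-1})\varphi(-y_j)-\psi(y_{j-1})\varphi(y_j),\qquad f=\sum_{j=1}^Tf_j.
\]
The functions $\psi$ and $\varphi$ are smooth and bounded, with bounded first and second derivatives. \citet{carmon2020} prove the following.
\begin{enumerate}[label=(F\arabic*),nosep]
\item $f(0)-\inf f\le12T$, and $\|\nabla f(y)\|\le23\sqrt T$ for all $y$.
\item If $|y_T|<1$, then some $j$ has $|y_j|<1$ and $|\partial_jf(y)|>1$.
\end{enumerate}

Fix a smooth $\eta:\R\to[0,\pi/2]$ that equals $0$ for $|t|\le\frac14$ and $\pi/2$ for $|t|\ge\frac12$. Put $\Theta_j(y)=\prod_{s=j}^T\cos\eta(y_s)$, and let $\xi\sim\mathrm{Bernoulli}(p)$. We distribute $f$ in two ways.
\begin{itemize}[leftmargin=1em]
\item \emph{Split family.} For $r\in\{0,1\}$ and $i\in V_r$, let $g_i(y,\xi)=\frac n{|V_r|}\sum_{j\equiv r\ (\mathrm{mod}\ 2)}f_j(y)$. For all other agents, let $g_i=0$.
\item \emph{Noisy family.} For every $i$, let $g_i(y,\xi)=f(y)+(\xi/p-1)\sum_jf_j(y)\Theta_j(y)$.
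\end{itemize}
In both cases $\frac1n\sum_i\E g_i(\cdot,\xi)=f$. The splitting follows \citet{scaman2017} and \citet{lu2021}. The noisy family is a variant of the oracles of \citet{arjevani2023}.

To handle all randomized algorithms, we use the rotation and soft projection of \citet{carmon2020}. Let $\mO=[o_1,\dots,o_T]\in\R^{d\times T}$ have orthonormal columns. Put $r_T=230\sqrt T$ and $\Gamma(x)=x/\sqrt{1+\|x\|^2/r_T^2}$. Define
\begin{equation}\label{eq:lift}
G_i(x,\xi)=\beta\lambda\Big[g_i\big(y(x),\xi\big)+\tfrac1{10}\|x/\lambda\|^2\Big],\qquad y(x)=\mO^\top\Gamma(x/\lambda),
\end{equation}
with parameters
\[
\beta=8\sqrt\epsilon,\qquad\lambda=\frac{C_1\beta}L,\qquad T=\Big\lfloor\frac{L\Delta}{768\,C_1\epsilon}\Big\rfloor,\qquad\frac1p=1+\frac{\sigma^2}{64\,C_2\epsilon}.
\]
The universal constants $C_1,C_2\ge1$ are fixed in the next lemma. We take $c_0=1/(1536\,C_1)$, so that $T\ge2$ and $T\asymp L\Delta/\epsilon$.

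\begin{lemma}\label{lem:admissible}
For suitable $C_1$ and $C_2$, both families satisfy Assumptions~\ref{as:F}--\ref{as:noise} for every $\mO$. Moreover, $\|\nabla F(x)\|^2>16\epsilon$ whenever $|y_T(x)|<1$.
\end{lemma}
\begin{proof}
We compute with $\beta=\lambda=1$. Restoring the scale multiplies function values by $\beta\lambda$, gradients by $\beta$ and Hessians by $\beta/\lambda$. With $s=(1+\|x\|^2/r_T^2)^{-1/2}$, the Jacobian of $\Gamma$ is
\[
s\mI-s^3xx^\top/r_T^2=s\big(\mI-\Gamma\Gamma^\top/r_T^2\big).
\]
It has norm at most $s\le1$. Differentiating once more shows that it is $(6/r_T)$-Lipschitz.

\emph{Smoothness and gap.} Each $\E g_i$ is a sum of some of the $f_j$, times a factor at most $16$. So its gradient has norm $\cO(\sqrt T)$, and its Hessian is tridiagonal with bounded entries. By the chain rule, $\nabla F_i$ is $C_1$-Lipschitz for a universal $C_1$, and $C_1\beta/\lambda=L$. By (F1), the scaled initial gap is at most $12T\beta\lambda\le\Delta$.

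\emph{Variance.} The split family has no noise. In the noisy family, $\nabla(f_j\Theta_j)(y)$ vanishes unless $|y_{j-1}|>\frac12$ and $|y_k|<\frac12$ for all $k\ge j$. At most one $j$ has this property. With $a_k=\cos^2\eta(y_k)$,
\[
\|\nabla\Theta_j(y)\|^2\le\|\eta'\|_\infty^2\sum_{k\ge j}(1-a_k)\prod_{k'\ge j,\,k'\ne k}a_{k'}\le\|\eta'\|_\infty^2.
\]
The last step holds because the sum is the probability that exactly one of several independent events occurs. Hence $\|\nabla\sum_jf_j\Theta_j\|^2\le C_2$ for a universal $C_2$. The scaled variance is at most $\beta^2C_2(1/p-1)=\sigma^2$.

\emph{Large gradient.} We have $\nabla F(x)=s(\mI-\Gamma\Gamma^\top/r_T^2)\mO\nabla f(y)+x/5$. If $\|x\|>r_T/2$, then $s<2/\sqrt5$, and (F1) gives $\|\nabla F(x)\|\ge23\sqrt T(1-2/\sqrt5)>\frac12$. Otherwise $s\ge2/\sqrt5$. For the index $j$ in (F2),
\[
|\ip{o_j}{\nabla F(x)}|\ge s|\partial_jf(y)|-\frac{|y_j|\,\|\Gamma\|\,\|\nabla f(y)\|}{r_T^2}-\frac{|y_j|}{5s}\ge\frac2{\sqrt5}-\frac1{10}-\frac{\sqrt5}{10}>\frac12.
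\]
After scaling, $\|\nabla F(x)\|^2>\beta^2/4=16\epsilon$.
\end{proof}

\subsection{Propagation of Information}

Draw the $nbK$ coins $\xi$ in advance. Give each agent a \emph{level}, initially $0$. A query by agent $i$ at level $l<T$ changes its level to $l'$, where
\begin{itemize}[nosep]
\item in the split family, $l'=l+1$ if $g_i$ contains $f_{l+1}$, and $l'=l$ otherwise;
\item in the noisy family, $l'=l+\xi$.
\end{itemize}
At level $T$ we put $l'=T$. In each communication step, an agent takes the largest level among itself and its neighbors. Levels depend only on the coins.

Let $\mathcal Y_l=\{y:|y_j|<\frac14\text{ for all }j>l\}$. Write $y_{\le l}$ for $y$ with the coordinates after $l$ set to zero. On $\mathcal Y_l$ we have $f_j=0$ for $j\ge l+2$, and $\cos\eta(y_j)=1$ for $j>l$. The terms of $g_i$ with index $j\le l$ therefore depend only on $y_{\le l}$. In the noisy family, the terms with index $l+1$ add up to $(\xi/p)f_{l+1}$. So, in both families,
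\begin{equation}\label{eq:local}
g_i(y,\xi)=g_i(y_{\le l'},\xi)\qquad\text{for }y\in\mathcal Y_l.
\end{equation}

\begin{lemma}\label{lem:level}
In each family, with probability greater than $\frac12$ there are $T$ distinct queries with the following properties. The $l$-th is made by an agent $i_l$ in a round $k_l$ and raises that agent's level from $l-1$ to $l$. Moreover,
\begin{equation}\label{eq:chain}
1\le k_1\le\dots\le k_T\le K,\qquad\dist(i_l,i_{l+1})\le k_{l+1}-k_l.
\end{equation}
\end{lemma}
\begin{proof}
Levels are created only by queries, and they travel at most one edge per round. If some agent reaches level $T$, then tracing its level backwards yields such a sequence. So suppose, for a contradiction, that with probability at least $\frac12$ no agent reaches level $T$.

Take $d\ge T+64\,r_T^2Tn(bK+1)$. Draw $\mO$ uniformly, independently of the coins and the seed. Consider a \emph{truncated run} of the algorithm. In this run, a query that takes an agent from level $l$ to level $l'$ is answered using \eqref{eq:lift} with $y(x)$ replaced by $y(x)_{\le l'}$.

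Condition on the coins and the seed. By induction over the steps of the truncated run, everything that an agent at level $l$ has seen is a function of $o_1,\dots,o_l$. The same holds for any point $x$ that it queries or outputs at that level. Given $o_1,\dots,o_l$, each $o_j$ with $j>l$ is uniform on the unit sphere of a subspace of dimension $d-l$. Since $\|\Gamma\|\le r_T$, Markov's inequality gives
\[
\Pr\big(|y_j(x)|\ge\tfrac14\big)\le\frac{16\,r_T^2}{d-T}.
\]
There are $n(bK+1)$ such points. So, with probability at least $\frac34$, every query or output $x$ made at a level $l$ satisfies $y(x)\in\mathcal Y_l$.

The sets $\mathcal Y_l$ are open. On this event, \eqref{eq:local} therefore shows that every truncated answer equals the true answer, in both value and gradient. By induction, the true run coincides with the truncated run.

With probability at least $\frac14$, this event occurs and no agent reaches level $T$. All outputs then have $|y_T(x_i)|<\frac14$, so $\|\nabla F(x_i)\|^2>16\epsilon$ by Lemma~\ref{lem:admissible}. Thus \eqref{eq:success} fails on average over $\mO$, and hence for some fixed $\mO$. This contradicts the choice of $K$.
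\end{proof}

\subsection{Proofs of the Lower Bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
We derive four inequalities for $K$.

\emph{Crossing the network.} In the split family, the agents $i_1,i_2,\dots$ of Lemma~\ref{lem:level} alternate between $V_1$ and $V_0$. By \eqref{eq:chain} and Lemma~\ref{lem:graph}(c),
\begin{equation}\label{eq:lb1}
K\ge(T-1)h/8\ge Th/16.
\end{equation}

\emph{Hearing from one agent.} Take $d=1$, exact gradients, and a uniformly random $a\in\{\pm\sqrt{2L\Delta}\}$. Let $F_1(x)=Lx^2/2-nax$, and $F_i(x)=Lx^2/2$ for $i>1$. Both problems are admissible, and $F'(x)=Lx-a$. If $\dist(1,i)>K$, then $x_i$ is independent of $a$, so $\E F'(x_i)^2\ge2L\Delta\ge8\epsilon$. By \eqref{eq:success}, at least half of the agents lie within distance $K$ of agent $1$. Lemma~\ref{lem:graph}(b) gives
\begin{equation}\label{eq:lb2}
\frac n{24h}\le2^{K/h}.
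\end{equation}

\emph{Counting successes.} In the noisy family, Lemma~\ref{lem:level} requires at least $T$ coins equal to $1$ with probability greater than $\frac12$. Their expected number is $nbKp$. By Markov's inequality,
\begin{equation}\label{eq:lb3}
K\ge\frac T{2nbp}.
\end{equation}

\emph{Chaining successes.} Stay with the noisy family. As in \citet{tyurin2024}, this is a first-passage problem, and we use an exponential weight. A fixed sequence of $T$ distinct queries has all its coins equal to $1$ with probability $p^T$. We sum this over all sequences that satisfy \eqref{eq:chain}, bounding the indicator of $k_T\le K$ by $4^{(K-k_T)/h}$. Given $k_1$, there are $nb$ choices for the first query. Given the $l$-th query and $t=k_{l+1}-k_l$, there are at most $12hb\,2^{t/h}$ choices for the next. Hence
\begin{align*}
\frac12&<4^{K/h}\Big(nbp\sum_{k\ge1}4^{-k/h}\Big)\Big(12hbp\sum_{t\ge0}2^{-t/h}\Big)^{T-1}\\
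&\le4^{K/h}\,\frac n{24h}\,(24\,bph^2)^T\le8^{K/h}(24\,bph^2)^T.
\end{align*}
The second line uses $\sum_{k\ge1}4^{-k/h}\le h$ and \eqref{eq:geom}, and then \eqref{eq:lb2}. Taking logarithms,
\begin{equation}\label{eq:lb4}
3K+h\ge Th\log_2\frac1{24\,bph^2}.
\end{equation}

For $u>0$ we have $\log(e+u)\lesssim1+\max\{0,\log_2(u/24)\}$. So \eqref{eq:lb1} and \eqref{eq:lb2} give $K\gtrsim h\log(e+n/h)$. Likewise, \eqref{eq:lb1} and \eqref{eq:lb4} give $K\gtrsim Th\log(e+1/(bph^2))$. Add these two bounds to \eqref{eq:lb3}. Substituting $h\asymp\tau$, $T\asymp L\Delta/\epsilon$ and $1/p\gtrsim\sigma^2/\epsilon$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
Put $S=K\epsilon/(L\Delta)$. The hypothesis says that $\sigma^2/(b\epsilon)\ge nS/A$. Theorem~\ref{thm:minimax} gives $S\gtrsim\tau$, and hence $\sigma^2/(b\tau^2\epsilon)\gtrsim n/(A\tau)$. Applying the theorem again gives $S\gtrsim A^{-1}\tau\log(e+n/\tau)$, which is the first claim. The second follows from $K=SL\Delta/\epsilon\ge S^2nbL\Delta/(A\sigma^2)$.
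\end{proof}

\section{Discussions}

We close with three comments on the scope of the results.
\begin{itemize}[leftmargin=1em]
\item \emph{The range of $\tau$.} If $\tau>n$, Theorem~\ref{thm:minimax} holds with $\tau$ replaced by $n$. The lower bound persists because the class of networks grows with $\tau$. For the upper bound, $\mJ$ itself is a $(2n,1/n)$-mixer, computed along a spanning tree, and \eqref{eq:main} applies. We make no optimality claim for the smaller classes of networks with $\rho<\frac12$.
\item \emph{The window.} \alg\ samples at a moving iterate in every round, but it refreshes $z_i$ only once per window. It is therefore periodic, whereas \texttt{Prox-DASA-GT} repeats the same step. The window length is $\cO(\tau\log(e+n))$ for every accuracy. As with other accelerated gossip methods, choosing it requires a bound on $\rho$.
\item \emph{Gossip alone.} With the gossip mixer and a cold start, all communication consists of multiplications by $\mW$. Compared with Theorem~\ref{thm:minimax}, this variant pays the initial gradients in $C_0$ and the factor $\kappa$ inside a logarithm. We do not know whether gossip alone can remove $\kappa$ for arbitrary weights.
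\end{itemize}

\end{document}
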